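\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\ve}{\varepsilon}
\newcommand{\bd}{\overleftarrow}
\newcommand{\fd}{\overrightarrow}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\hW}{\widehat W}
\newcommand{\hw}{\widehat w}
\newcommand{\lhe}{\operatorname{lhe}}
\newcommand{\rhe}{\operatorname{rhe}}

\begin{document}

\title{Backward admissibility for piecewise monotone maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyland, de Carvalho, and Hall characterized the itineraries of the inverse
limit of a tent map by bounds on backward sequences. We obtain such a
characterization for every surjective piecewise monotone interval map. The
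bounds are optimal, and have at most one step for each kneading sequence.
They are eventually periodic and mode lock unless a kneading sequence lies in
a fixed set of Hausdorff dimension zero. When no lap image is nested inside
another, we determine exactly when finitely many inequalities on backward
sequences alone suffice, a result which is new already for tent maps.
\end{abstract}

\maketitle

\section{Introduction}

Kneading theory describes the itineraries of an interval map by comparing
their shifts with finitely many kneading sequences~\cite{Hof,MT}. The same
comparisons describe the bi-infinite itineraries of the inverse limit. They
are conditions on futures, however, while the extra information carried by a
point of the inverse limit is its past. One would therefore like to express
admissibility in terms of pasts.

Boyland, de Carvalho, and Hall~\cite{BCH1} did this for tent maps. They found
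an upper bound for the past which is either constant, or drops from one value
to another as the future crosses a threshold. In the second case both values
depend only on the height of the map, a rational number which is constant on
an interval of parameters. Their proofs use palindromic words associated with
circle rotations.

In this paper we treat all surjective piecewise monotone maps. Any number of
laps and any orientations are allowed, and we assume neither continuity nor
expansion. Rotations no longer suffice in this generality: arbitrary interval
exchanges appear among the bounds. In place of height we attach an \emph{exit
time} to each kneading sequence. The backward conditions consist of one bound
for each end of each lap, together with at most one step for each kneading
sequence whose exit time is finite. We also decide, for a class containing the
unimodal, Lorenz, and positive and negative $\beta$-transformations, when the
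steps can be replaced by finitely many conditions which do not mention the
future at all.

The construction has several precedents. Our recursion for extreme pasts is a
symbolic version of the inverse of the \emph{outside map} of de Carvalho and
Hall~\cite{CH}, which was used in~\cite{BCH2,BCH3} to describe extreme points
of fibers of unimodal inverse limits. The exit time corresponds to the first
entry into the plateau of that map. The counting arguments in
Section~\ref{sec:lock} adapt ideas from the theory of piecewise contractions:
see~\cite{NPR} for eventual periodicity, \cite{CGM,Pires} for linear
complexity, and~\cite{Gai} for exceptional sets of dimension zero. Step
functions bounding a natural extension also occur for continued fraction
maps~\cite{KU}. We know of no earlier extension of the admissibility theorems
of~\cite{BCH1} beyond the unimodal setting.

Section~\ref{sec:forward} recalls the forward conditions. The main result is
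Theorem~\ref{thm:main}, which gives the backward conditions.
Theorem~\ref{thm:steps} says when the steps can be removed, and
Theorem~\ref{thm:lock} establishes mode locking. In
Section~\ref{sec:examples} we recover the step of~\cite{BCH1}, list the tent
maps which have purely backward conditions (Theorem~\ref{thm:tent}), and give
examples with more laps.

\section{Forward admissibility}
\label{sec:forward}

\subsection{Basic definitions}
Fix $d\ge2$ and points $c_0<\dots<c_d$, and write $I=[c_0,c_d]$ and
$\cA=\{0,\dots,d-1\}$. We call $f\colon I\to I$ \emph{piecewise monotone} if
it is continuous and strictly monotone on each \emph{lap}
$I_i=(c_i,c_{i+1})$, and the closures of the intervals $f(I_i)$ cover~$I$. The
values $f(c_i)$ play no part. The \emph{sign} $\ve_i$ is $+$ or $-$ according
as $f$ increases or decreases on~$I_i$.

For a word $W$ over $\cA$, we write $|W|$ for its length, $\hW$ for its
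reverse, and $\ve(W)$ for the product of the signs of its symbols. The shift
on $\cA^\N$ or $\cA^\Z$ is denoted~$\sigma$. As in~\cite{BCH1}, for
$S\in\cA^\Z$ we put $\fd S=S_0S_1\ldots$ and $\bd S=S_{-1}S_{-2}\ldots$.

The set $I_W=\{x: f^r(x)\in I_{W_r}\text{ for }0\le r<|W|\}$ is empty or an
open interval. Define
\begin{align*}
\Sigma_f&=\{t\in\cA^\N: I_W\ne\emptyset\text{ for every initial word $W$ of }t\},\\
X_f&=\{S\in\cA^\Z:\fd{\sigma^rS}\in\Sigma_f\text{ for all }r\in\Z\}.
\end{align*}
Thus $X_f$ is the closure of the set of itineraries of the full orbits of~$f$
which avoid the points~$c_i$. Its elements are called \emph{admissible}.

A \emph{side} is an element of $\{+,-\}$. Any pair $(<_+,<_-)$ of total orders
on~$\cA$ induces a pair of total orders on~$\cA^\N$: if $s=Wi\ldots$ and
$t=Wj\ldots$ with $i\ne j$, then $s<_\tau t$ means that
$i<_{\tau\ve(W)}j$. Consequently
\begin{equation}
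\label{eq:prefix}
Ws<_\tau Wt\iff s<_{\tau\ve(W)}t,
\end{equation}
a rule which we use constantly. In each of these orders cylinders are
intervals, weak inequalities pass to limits, and every non-empty set has a
supremum, which lies in its closure.

The \emph{forward orders} $\preceq_+$ and $\preceq_-$ are induced by the usual
order on~$\cA$ and its opposite. They are opposite to each other, and we
abbreviate $\preceq_+$ to~$\preceq$. The non-empty intervals $I_W$ with $W$ of
a given length lie along~$I$ in the order~$\preceq$.

The \emph{kneading sequence} $\kappa(i,\tau)$ is the itinerary of the right
end ($\tau=+$) or left end ($\tau=-$) of $f(I_i)$, taken as a limit from
inside $f(I_i)$. When a pair $(i,\tau)$ has been fixed we write
\[
\kappa=\kappa(i,\tau)=\kappa_0\kappa_1\ldots\qquad\text{and}\qquad
\tau_n=\tau\,\ve(\kappa_0\ldots\kappa_{n-1}).
\]

\subsection{Admissibility conditions}
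The first lemma is standard~\cite{Hof,MT}.

\begin{lem}[Forward admissibility conditions]
\label{lem:forward}
A sequence $t$ belongs to $\Sigma_f$ if and only if
$\sigma^{r+1}t\preceq_\tau\kappa(t_r,\tau)$ for all $r\ge0$ and both
sides~$\tau$. For $t\in\Sigma_f$, the set
\[
A(t):=\{i: it\in\Sigma_f\}=\{i:\kappa(i,-)\preceq t\preceq\kappa(i,+)\}
\]
is non-empty.
\end{lem}

\begin{proof}
Suppose that $I_W\neq\emptyset$. Then $I_{iW}\ne\emptyset$ if and only if
$I_W$ meets $f(I_i)$, that is, if and only if $W$ lies weakly between the
initial words of length $|W|$ of $\kappa(i,-)$ and $\kappa(i,+)$. Induction on
length gives the first statement and the formula for~$A(t)$. Every non-empty
$I_W$ meets some $f(I_i)$, and one symbol~$i$ serves for infinitely many
initial words $W$ of~$t$. Hence $A(t)\ne\emptyset$.
\end{proof}

We note two consequences. First, the $\preceq_\tau$-greatest element
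of~$\Sigma_f$ with first symbol~$i$ is $i\,\kappa(i,\tau\ve_i)$. Second, by
induction on~$|W|$,
\begin{equation}
\label{eq:convex}
\text{if $Ws,Wt\in\Sigma_f$, and $z\in\Sigma_f$ lies between $s$ and $t$, then
$Wz\in\Sigma_f$.}
\end{equation}

Let $\omega(\tau)$ be the $\preceq_\tau$-greatest element of~$\Sigma_f$. A
pair $(i,\tau)$, and its kneading sequence, are \emph{active} if
$\kappa(i,\tau)\neq\omega(\tau)$. Since $A(\omega(\tau))\ne\emptyset$, there
are at most $2d-2$ active pairs. The pair $(i,\tau)$ \emph{terminates at}
$n\ge0$ if
\[
\sigma^{n+1}\kappa=\kappa(\kappa_n,\tau_{n+1}),
\]
or equivalently if $\sigma^n\kappa$ is the $\preceq_{\tau_n}$-greatest element
of~$\Sigma_f$ with first symbol~$\kappa_n$. An inactive pair terminates
at~$0$.

By Lemma~\ref{lem:forward}, $S\notin X_f$ precisely when $S$ has a
\emph{violation}: a triple $(r,i,\tau)$ with $S_{r-1}=i$ and
$\fd{\sigma^rS}\succ_\tau\kappa(i,\tau)$. The \emph{length} of the violation
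is the length of the longest common initial word of these two sequences.

\begin{lem}
\label{lem:shortest}
Let $(r,i,\tau)$ be a violation of~$S$ whose length~$m$ is least possible.
Then $(i,\tau)$ is active, and it does not terminate at any $n<m$.
\end{lem}

\begin{proof}
If the pair terminated at $n<m$, then $(r+n+1,\kappa_n,\tau_{n+1})$ would be a
violation of length $m-n-1$. If it were inactive, it would terminate at~$0$,
so that $m=0$. This is impossible, because $\omega(\tau)$ begins with the
greatest symbol on side~$\tau$.
\end{proof}

\section{Backward admissibility}
\label{sec:backward}

\subsection{Extreme pasts and exit times}
For each side~$\tau$, choose a total order $\lhd_\tau$ on~$\cA$ such that
\begin{equation}
\label{eq:adapted}
i\lhd_\tau j\implies\kappa(j,\tau)\preceq_\tau\kappa(i,\tau).
\end{equation}
So a lap is placed higher when its image stops sooner on side~$\tau$. The
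induced orders $\unlhd_+$ and $\unlhd_-$ on $\cA^\N$ are the \emph{backward
orders}.

We say that $f$ is \emph{non-nested} if there are no $i,j$ with
$\kappa(i,-)\prec\kappa(j,-)$ and $\kappa(j,+)\prec\kappa(i,+)$. This holds
whenever the image of each lap reaches an endpoint of~$I$. Examples are
unimodal maps on their cores, surjective Lorenz maps, the maps
$x\mapsto\pm\beta x+\alpha\bmod 1$ with $\beta>1$, and bimodal maps whose
middle lap covers~$I$. For non-nested~$f$ we always let $\lhd_+$ list the
symbols by decreasing $\kappa(i,+)$, with ties broken by decreasing
$\kappa(i,-)$, and we let $\lhd_-$ be its opposite. Then~\eqref{eq:adapted}
holds, and $\unlhd_-$ is opposite to $\unlhd_+$, so that there is in effect a
single backward order.

A \emph{past} of $t\in\Sigma_f$ is a sequence $\bd S$ with $S\in X_f$ and
$\fd S=t$. Let $E_\tau(t)$ be the $\unlhd_\tau$-greatest past of~$t$. Since
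the sets $A(\cdot)$ are never empty, it can be computed one symbol at a time:
\begin{equation}
\label{eq:greedy}
E_\tau(t)=g\,E_{\tau\ve_g}(gt),\qquad
\text{where $g$ is the $\lhd_\tau$-greatest element of $A(t)$.}
\end{equation}

Let $P_n\subset\Sigma_f$ consist of the sequences $i\,\kappa(i,\tau)$ and
$\sigma^m\kappa(i,\tau)$, for all pairs $(i,\tau)$ and all $0\le m\le n$. Put
$P=\bigcup_nP_n$. For $j\in\cA$, and for $u\in\Sigma_f$ with
$u\ne\omega(\tau)$, define
\begin{equation}
\label{eq:bounds}
\begin{aligned}
\lambda(j,\tau)&=\sup\{E_\tau(p): p\in P,\ p_0=j\},\\
\mu(u,\tau)&=\sup\{E_\tau(p): p\in P,\ p\succ_\tau u\},
\end{aligned}
\end{equation}
the suprema being taken in the order~$\unlhd_\tau$. The next two lemmas show
that these sequences, which are built from the kneading sequences alone, bound
all pasts.

\begin{lem}
\label{lem:neighbor}
Let $t\in\Sigma_f$, and let $p$ be the $\preceq_\tau$-least element of~$P_n$
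with $t\preceq_\tau p$. Then $p_0=t_0$. If $E_\tau(p)\lhd_\tau E_\tau(t)$,
then their longest common initial word is~$\hW$, where $|W|>n$ and $W$ is an
initial word of an active kneading sequence.
\end{lem}

\begin{proof}
The set $P_n$ contains the $\preceq_\tau$-greatest element of $\Sigma_f$ with
first symbol~$t_0$. So $p$ exists and $p_0=t_0$.

Let $\hW$ be the common word, and let $g$ be the symbol which follows it in
$E_\tau(t)$. By~\eqref{eq:greedy}, $g$ belongs to $A(Wt)$ and exceeds every
element of $A(Wp)$ on side $\tau\ve(W)$. Hence $g\notin A(Wp)$, and there is a
side~$\pi$ with
\[
Wt\preceq_\pi\kappa(g,\pi)\prec_\pi Wp .
\]
It follows that $(g,\pi)$ is active, and that $\kappa(g,\pi)=Wz$ with
$t\preceq_\tau z\prec_\tau p$. The choice of~$p$ gives $z\notin P_n$, so that
$|W|>n$.
\end{proof}

\begin{lem}[Optimal bounds]
\label{lem:bounds}
With respect to $\unlhd_\tau$,
\[
\lambda(j,\tau)=\max\{\bd S: S\in X_f,\ S_0=j\},\qquad
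\mu(u,\tau)=\sup\{\bd S: S\in X_f,\ \fd S\succ_\tau u\}.
\]
If $f$ is non-nested, then $\lambda(j,\tau)=E_\tau(t)$, where $t$ is the
$\preceq_\tau$-least element of $\Sigma_f$ with first symbol~$j$.
\end{lem}

\begin{proof}
Let $S\in X_f$ and $t=\fd S$, so that $\bd S\unlhd_\tau E_\tau(t)$. Let
$p^{(n)}\in P_n$ be given by Lemma~\ref{lem:neighbor}. Either
$E_\tau(t)\unlhd_\tau E_\tau(p^{(n)})$ for some~$n$, or
$E_\tau(p^{(n)})\to E_\tau(t)$. In both cases $E_\tau(t)$ is at most the
supremum of the $E_\tau(p^{(n)})$. Since $p^{(n)}_0=t_0$ and
$p^{(n)}\succeq_\tau t$, both formulas follow. The first supremum is attained
by compactness.

Now let $f$ be non-nested. It is enough to show that $t\preceq_\tau t'$
implies $E_\tau(t')\unlhd_\tau E_\tau(t)$. Let $g$ and $g'$ be the first
symbols of $E_\tau(t)$ and $E_\tau(t')$. If $g\lhd_\tau g'$, then
$g'\lhd_{-\tau}g$, and~\eqref{eq:adapted} gives
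\[
\kappa(g',-\tau)\preceq_\tau\kappa(g,-\tau)\preceq_\tau t\preceq_\tau t'
\preceq_\tau\kappa(g',\tau).
\]
Then $g'\in A(t)$, contrary to the choice of~$g$. So $g'\unlhd_\tau g$, and in
the case of equality we repeat the argument with $gt$ and~$gt'$.
\end{proof}

Let $t\in\Sigma_f$ and write $\pi=\tau\ve_{t_0}$. We say that $(t,\tau)$ is
\emph{covered} if there is a symbol~$j$ with
\begin{equation}
\label{eq:covered}
t_0\lhd_\pi j\qquad\text{and}\qquad\sigma t\prec_\pi\kappa(j,\pi).
\end{equation}
In words, the image of a higher lap extends beyond the image of~$t$. In this
case $t\ne\omega(\tau)$, since $t_0\,\kappa(t_0,\pi)\succ_\tau t$
by~\eqref{eq:adapted}.

The \emph{exit time} $N(i,\tau)$ is the least $n\ge0$ for which
$(\sigma^n\kappa,\tau_n)$ is covered, or $\infty$ if there is no such~$n$. If
$(i,\tau)$ is active and $N=N(i,\tau)$ is finite, we call
\[
(u,\rho)=(\sigma^N\kappa,\tau_N)
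\]
a \emph{step} of~$f$. There are therefore at most $2d-2$ steps.

The following lemma takes over the role played by palindromes in~\cite{BCH1}.
Up to the exit time, the reversed kneading sequence lies above the past of
every point beyond the kneading orbit.

\begin{lem}
\label{lem:visible}
Fix $(i,\tau)$ and an integer $n$ with $0\le n\le N(i,\tau)$, and put
$V_n=\kappa_{n-1}\ldots\kappa_0\,i$. If $S\in X_f$ and
$\fd S\succ_{\tau_n}\sigma^n\kappa$, then $\bd S\lhd_{\tau_n}V_ns$ for every
$s\in\cA^\N$.
\end{lem}

\begin{proof}
Write $j=S_{-1}$. Lemma~\ref{lem:forward} gives
$\kappa(j,\tau_n)\succeq_{\tau_n}\fd S\succ_{\tau_n}\sigma^n\kappa$. When
$n=0$, this implies $j\lhd_\tau i$ by~\eqref{eq:adapted}, as required.

Let $n\ge1$, and assume the result for $n-1$. Since
$(\sigma^{n-1}\kappa,\tau_{n-1})$ is not covered, we have
$j\unlhd_{\tau_n}\kappa_{n-1}$. If this inequality is strict, we are done.
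Otherwise
\[
\fd{\sigma^{-1}S}=\kappa_{n-1}\fd S\succ_{\tau_{n-1}}\sigma^{n-1}\kappa,
\]
so that $\bd{\sigma^{-1}S}\lhd_{\tau_{n-1}}V_{n-1}s$. Prefixing both sides
with $\kappa_{n-1}$ completes the induction.
\end{proof}

The conclusion depends only on the first $n+1$ symbols of~$\bd S$. It
therefore also holds, with strict inequality, for any supremum of such
sequences~$\bd S$.

\subsection{Backward admissibility conditions}

\begin{thm}[Backward admissibility conditions]
\label{thm:main}
Let $f$ be piecewise monotone. A sequence $S\in\cA^\Z$ is admissible if and
only if the following hold for every $r\in\Z$:
\begin{enumerate}[(a)]
\item $\bd{\sigma^rS}\unlhd_\tau\lambda(S_r,\tau)$ for both sides~$\tau$; and
\item for each step $(u,\rho)$, if $\fd{\sigma^rS}\succ_\rho u$ then
$\bd{\sigma^rS}\unlhd_\rho\mu(u,\rho)$.
\end{enumerate}
None of the bounds can be lowered.
\end{thm}

\begin{proof}
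Necessity and optimality are given by Lemma~\ref{lem:bounds}.

Suppose that $S\notin X_f$. By Lemma~\ref{lem:shortest}, after shifting~$S$ we
may assume that it has a violation $(0,i,\tau)$ with $(i,\tau)$ active. Let
$m$ be its length, and let $N=N(i,\tau)$. For $0\le n\le m$ we have
\[
\bd{\sigma^nS}=V_n\ldots\qquad\text{and}\qquad
\fd{\sigma^nS}\succ_{\tau_n}\sigma^n\kappa .
\]

If $m\le N$, then $\fd{\sigma^mS}$ and $\sigma^m\kappa$ differ in their first
symbols. Hence every $T\in X_f$ with $T_0=S_m$ satisfies
$\fd T\succ_{\tau_m}\sigma^m\kappa$. Lemmas~\ref{lem:bounds}
and~\ref{lem:visible} give $\lambda(S_m,\tau_m)\lhd_{\tau_m}\bd{\sigma^mS}$,
so (a) fails.

If $m>N$, let $(u,\rho)$ be the step of $(i,\tau)$. Then
$\fd{\sigma^NS}\succ_\rho u$, while the same two lemmas give
$\mu(u,\rho)\lhd_\rho\bd{\sigma^NS}$. So (b) fails.
\end{proof}

\begin{remark}
Condition~(a) is the mirror image of Lemma~\ref{lem:forward}, with the
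sequences $\lambda(j,\tau)$ acting as backward kneading sequences. The proof
shows that (a) alone detects every violation whose pair has infinite exit
time.
\end{remark}

\subsection{Removing the steps}
Condition~(b) refers to the infinite future. To decide whether this can be
avoided, we allow any finite number of inequalities on the past. For
non-nested~$f$, say that $X_f$ has a \emph{finite backward description} if
\[
X_f=\{S:\bd{\sigma^rS}\notin G\text{ for all }r\in\Z\},
\]
where $G$ is a finite union of $\unlhd_+$-intervals, each of which is open in
the product topology. Condition~(a) is of this form: it says that
$\bd{\sigma^{r+1}S}$ avoids the intervals
$\{js:\lambda(j,\tau)\lhd_\tau s\}$.

\begin{thm}[Purely backward conditions]
\label{thm:steps}
Let $f$ be non-nested.
\begin{enumerate}[(i)]
\item Condition~(a) of Theorem~\ref{thm:main} characterizes $X_f$ if and only
if every active pair has infinite exit time.
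\item $X_f$ has a finite backward description if and only if every active pair
with finite exit time terminates.
\end{enumerate}
\end{thm}

\begin{proof}
Sufficiency in~(i) is Theorem~\ref{thm:main}. For sufficiency in~(ii), choose
$M$ so that each active pair with finite exit time terminates at some
$n\le M$. Let $G$ be the union of the intervals expressing~(a) and the
cylinders $\hW\cA^\N$, where $W$ ranges over the words of length $M+2$ which
do not occur in~$X_f$. Admissible sequences avoid~$G$. If $S\notin X_f$, take
a shortest violation $(r,i,\tau)$, whose pair is active by
Lemma~\ref{lem:shortest}. If $N(i,\tau)=\infty$, then (a) fails. Otherwise the
violation has length at most~$M$, by the same lemma, and the word
$S_{r-1}\ldots S_{r+M}$ does not occur in~$X_f$.

For necessity, let $(i,\tau)$ be active with finite exit time~$N$ and step
$(u,\rho)$. Put $\pi=\tau_{N+1}$, and let $j$ be a symbol which covers
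$(u,\rho)$ as in~\eqref{eq:covered}. The set
\[
K=\{t\in\Sigma_f:\sigma u\prec_\pi t\preceq_\pi\kappa(j,\pi)\}
\]
contains $\kappa(j,\pi)$. Since $u_0\lhd_\pi j$ and $j\lhd_{-\pi}u_0$, every
$t\in K$ satisfies
\[
\kappa(j,-\pi)\preceq_\pi\kappa(u_0,-\pi)\preceq_\pi\sigma u\prec_\pi t
\preceq_\pi\kappa(j,\pi)\preceq_\pi\kappa(u_0,\pi).
\]
Thus both $u_0$ and $j$ belong to~$A(t)$.

Choose $T\in X_f$ with $T_{-1}=i$ and $\fd T=\kappa$. Given $t\in K$,
define~$S$ by $S_r=T_r$ for $r\le N$ and $\fd{\sigma^{N+1}S}=t$. Then
$\fd S\succ_\tau\kappa$, so $S\notin X_f$. Choose also $U,U'\in X_f$ with
$\fd U=\fd{U'}=t$, $U_{-1}=u_0$, and $U'_{-1}=j$. Applying
Lemma~\ref{lem:visible} to $\sigma^{-1}U$ gives
$\bd{\sigma^{-1}U}\lhd_\rho\bd{\sigma^NS}$, and hence
\[
\bd U\ \lhd_\pi\ \bd{\sigma^{N+1}S}\ \lhd_\pi\ \bd{U'}.
\]
The two backward orders are opposite, so prefixing a word preserves
betweenness. Therefore, for all $m\ge0$,
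\begin{equation}
\label{eq:sandwich}
\bd{\sigma^{N+1+m}S}\text{ lies strictly between }\bd{\sigma^mU}\text{ and }
\bd{\sigma^mU'}.
\end{equation}
These three sequences share their first $m$ symbols, and
$S_{N+1+m}=U_m=U'_m$.

It follows that $S$ satisfies~(a): for $r\le N$ because $T$ does, and for
$r>N$ because $U$ and $U'$ do. This proves~(i).

Now suppose that $G$ gives a finite backward description. Each of its
non-empty intervals has at least two points, so there is a $C$ such that none
of them lies in a cylinder of length~$C$. Suppose that some $t\in K$ shares
its first $C$ symbols with~$\sigma u$, and construct $S$ from this~$t$. For
$r\le N+1+C$ we have $\bd{\sigma^rS}=\bd{\sigma^rT}\notin G$. For $r=N+1+m$
with $m\ge C$, an interval of~$G$ containing $\bd{\sigma^rS}$ would lie
between the two outer sequences in~\eqref{eq:sandwich}, and so in a cylinder
of length~$m$. Hence $\bd{\sigma^rS}\notin G$ for all~$r$, which contradicts
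$S\notin X_f$.

So $K$ does not accumulate on~$\sigma u$, and it has a $\preceq_\pi$-least
element~$t$. Let $W$ be the longest common initial word of $\sigma u$ and~$t$,
and put $n=N+1+|W|$. Let $z$ be the $\preceq_{\tau_n}$-greatest element of
$\Sigma_f$ with first symbol~$\kappa_n$. Then
\[
\sigma^n\kappa\preceq_{\tau_n}z\prec_{\tau_n}\sigma^{|W|}t .
\]
By~\eqref{eq:convex} we have $Wz\in\Sigma_f$, and
$\sigma u\preceq_\pi Wz\prec_\pi t$. The minimality of~$t$ forces
$Wz=\sigma u$. Thus $z=\sigma^n\kappa$, and $(i,\tau)$ terminates at~$n$.
\end{proof}

\begin{remark}
We do not have an exact criterion for nested maps. There is, however, an
obstruction to symmetry which applies to all~$f$ and survives recoding. It
follows the argument of French and Pavlov~\cite{FP} for $\beta$-shifts. They
prove that subexponential growth of the number of follower sets of words of
length~$n$ is a conjugacy invariant of subshifts. This number grows
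subexponentially for $X_f$, since by Lemma~\ref{lem:forward} each such
follower set is an interval of~$\Sigma_f$ with endpoints in~$P_n$.

On the other hand, if $W$ occurs at position~$m$ in $\kappa=\kappa(i,\tau)$,
then $i\kappa_0\ldots\kappa_{m-1}$ can precede~$W$, but cannot precede any
word of the same length which is greater on side~$\tau_m$. So words of
length~$n$ have at least half as many predecessor sets as $\kappa$ has
subwords of length~$n$. Consequently, if the orbit closure of a kneading
sequence of~$f$ has positive entropy, then $(X_f,\sigma^{-1})$ is not
conjugate to $(X_{f'},\sigma)$ for any piecewise monotone map~$f'$.
\end{remark}

\subsection{Mode locking}
\label{sec:lock}
Call $W$ an \emph{outside word} if $\hW$ is an initial word of some
$E_\tau(t)$. By~\eqref{eq:greedy}, the set of all sequences $E_\tau(t)$ is
mapped into itself by~$\sigma$, so subwords of outside words are outside
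words. The \emph{depth} of~$f$ is the least $L\ge1$ such that no active
kneading sequence begins with an outside word of length~$L$, or $\infty$ if
there is no such~$L$.

Let $Z_d\subset\cA^\N$ be the set of sequences which have at most $4dn$
subwords of length~$n$ for every $n\ge1$. We give $\cA^\N$ the metric in which
cylinders of length~$n$ have diameter~$d^{-n}$.

\begin{lem}
\label{lem:depth}\mbox{}
\begin{enumerate}[(a)]
\item There are at most $4dn$ outside words of length $n\ge1$. In particular,
$f$ has finite depth unless an active kneading sequence lies in~$Z_d$.
\item $Z_d$ has Hausdorff dimension zero.
\item If $f$ has finite depth, then there are only finitely many sequences
$E_\tau(t)$, and they are eventually periodic.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $E_\tau(t)=\hW\ldots$, where $|W|=m$. The next symbol is
determined by $\tau$, $W$, and $A(Wt)$. The set $A(Wt)$ is determined in turn
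by which of the inequalities $Wt\preceq_\pi\kappa(i,\pi)$ hold, for $(i,\pi)$
active. Such an inequality is decided by~$W$ unless $W$ is an initial word of
$\kappa(i,\pi)$, in which case it reads
\begin{equation}
\label{eq:cut}
t\preceq_{\pi_m}\sigma^m\kappa(i,\pi).
\end{equation}
By induction, the first $n$ symbols of $E_\tau(t)$ are determined by~$\tau$
and the inequalities~\eqref{eq:cut} with $m<n$. These cut $\Sigma_f$ into at
most $(2d-2)n+1$ intervals, which gives the bound in~(a). If the depth is
infinite, then all subwords of some active kneading sequence are outside
words, so this sequence lies in~$Z_d$.

If the depth is $L<\infty$, then~\eqref{eq:cut} arises only for $m<L$. So the
sequences $E_\tau(t)$ form a finite set, which $\sigma$ maps into itself. This
proves~(c).

For~(b), fix~$n$. Each element of $Z_d$ is a concatenation of words taken from
a set of at most $4dn$ words of length~$n$. There are finitely many such sets,
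and the concatenations from any one of them form a set of dimension at most
$\log(4dn)/(n\log d)$. Now let $n\to\infty$.
\end{proof}

Let $f'$ be a piecewise monotone map with the same number of laps and the same
signs as~$f$, and use primes for the objects associated with it. The elements
of $P_L$ and $P'_L$ are listed by the same indices. We say that $f$ and $f'$
have the \emph{same $L$-pattern} if corresponding elements have the same first
symbols, and the two lists satisfy the same equalities and inequalities. In
this case the maps have the same active pairs, and we use the same backward
orders for both.

Strict inequalities and first symbols are unchanged by small perturbations. So
the $L$-pattern is locally constant in any family in which the kneading
sequences vary continuously and the equalities in the list persist.

\begin{thm}[Mode locking]
\label{thm:lock}
Suppose that $f$ has finite depth~$L$, as is the case when no active kneading
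sequence lies in~$Z_d$. Then all of the bounds in Theorem~\ref{thm:main} are
eventually periodic.

If $f'$ has the same $L$-pattern as~$f$, then the two maps have the same exit
times and the same bounds $\lambda(j,\tau)$. Corresponding steps $(u,\rho)$
and $(u',\rho')$ satisfy $\rho'=\rho$ and $\mu'(u',\rho)=\mu(u,\rho)$. In
particular, the greatest backward itinerary on each side is the same for $f$
and~$f'$.
\end{thm}

\begin{proof}
The first statement follows from~\eqref{eq:bounds} and
Lemma~\ref{lem:depth}(c). For the rest, write $p\mapsto p'$ for the
correspondence from $P_L$ to~$P'_L$. Corresponding kneading sequences have the
same first $L$ symbols.

\medskip\noindent\textbf{Claim 1:} \emph{$E'_\tau(p')=E_\tau(p)$ for all
$p\in P_L$.}

Suppose that both sequences begin with~$\hW$, and let $\kappa$ be an active
kneading sequence of~$f$. As $W$ is an outside word for~$f$, it does not begin
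with $\kappa_0\ldots\kappa_{L-1}$. One possibility is that $W$ disagrees with
$\kappa$ at one of the first $L$ positions. The other is that $W$ is an
initial word of both $\kappa$ and~$\kappa'$, of length $m<L$; then $p$
compares with $\sigma^m\kappa$ as $p'$ does with $\sigma^m\kappa'$. In either
case $Wp$ compares with $\kappa$ as $Wp'$ does with~$\kappa'$. So
$A(Wp)=A'(Wp')$, and the next symbols agree.

\medskip\noindent\textbf{Claim 2:} \emph{For both maps, $P$ can be replaced by
$P_L$ in~\eqref{eq:bounds}.}

It is enough to treat $f'$, since $f'=f$ is allowed. Let $t\in\Sigma_{f'}$,
and let $p'\in P'_L$ be given by Lemma~\ref{lem:neighbor}. Suppose that
$E'_\tau(p')\lhd_\tau E'_\tau(t)$. Then $E'_\tau(p')=E_\tau(p)$ begins with a
word~$\hW$, where $|W|>L$ and $W$ is an initial word of an active kneading
sequence of~$f'$. The first $L$ symbols of~$W$ form an outside word for~$f$,
and they begin an active kneading sequence of~$f$. This is impossible. Hence
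$E'_\tau(t)\unlhd_\tau E'_\tau(p')$, and the claim follows because $p'_0=t_0$
and $p'\succeq_\tau t$.

\medskip\noindent\textbf{Claim 3:} \emph{If $N(i,\tau)\ge L$, then
$\sigma^{n+1}\kappa=\kappa(j,\tau_{n+1})$ for some $n<L$ and some
symbol~$j$.}

An inactive pair terminates at~$0$, so assume that $(i,\tau)$ is active and
that no such equality holds. For each $n<L$ the pair $(\sigma^n\kappa,\tau_n)$
is not covered. So every $j$ with $\kappa_n\lhd_{\tau_{n+1}}j$ satisfies
$\kappa(j,\tau_{n+1})\prec_{\tau_{n+1}}\sigma^{n+1}\kappa$, and $\kappa_n$ is
the $\lhd_{\tau_{n+1}}$-greatest element of $A(\sigma^{n+1}\kappa)$. It
follows that $E_{\tau_L}(\sigma^L\kappa)=\kappa_{L-1}\ldots\kappa_0\ldots$,
contrary to the definition of depth.

\medskip
In the situation of Claim~3 we have $N(i,\tau)=n+1+N(j,\tau_{n+1})$, and if
these times are finite then the two pairs exit at the same $(u,\rho)$. We pass
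in this way from pair to pair. Either we reach a pair with exit time less
than~$L$, or we enter a cycle and $N(i,\tau)=\infty$.

The $L$-pattern records the equalities used in this process, and it records
whether $(\sigma^n\kappa,\tau_n)$ is covered for each $n<L$. So $f$ and $f'$
have the same exit times. Moreover, corresponding steps have the same side,
and are located at corresponding elements of $P_L$ and~$P'_L$. Claims~1 and~2
now show that the bounds agree.
\end{proof}

\begin{remark}
Lemmas~\ref{lem:neighbor} and~\ref{lem:depth}, the first formula of
Lemma~\ref{lem:bounds}, and Claims~1 and~2 make no use
of~\eqref{eq:adapted}. The greatest and least backward itineraries therefore
mode lock for any choice of the orders $\lhd_\pm$, including the forward
orders. The depth depends on this choice, but the exceptional set~$Z_d$ does
not.
\end{remark}

\section{Examples}
\label{sec:examples}

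\subsection{Tent maps}
Let $f$ be a tent map of slope in $(\sqrt2,2)$, restricted to its core. In
this subsection $\kappa=10\ldots$ denotes its usual kneading sequence, so that
\[
\kappa(0,+)=\kappa(1,+)=\kappa,\qquad\kappa(1,-)=\sigma\kappa,\qquad
\kappa(0,-)=\sigma^2\kappa .
\]
The only active pair is $(0,-)$, and $\unlhd_+$ is the unimodal
order~$\preceq$. The space $X_f$ consists of the $S$ with
$\sigma\kappa\preceq\fd{\sigma^rS}\preceq\kappa$ for all~$r$. It is the
closure of the set $J_f$ of~\cite{BCH1}, and equals $J_f$ unless the turning
point is periodic. A word $W$ is \emph{even} if $\ve(W)=+$.

In~\cite{BCH1} tent maps are divided, according to their height~\cite{Hall},
into those of irrational, rational endpoint, and rational interior type. We
use the following facts from that paper.
\begin{enumerate}[(T1)]
\item For the first two types, $X_f$ is invariant under reversal (Lemma~5 and
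Theorem~14 there).
\item For rational interior type with height $q=m/n$, we have $\kappa=c_qu$
for some sequence~$u$, where
\[
c_q=10^{k_1}110^{k_2}11\ldots110^{k_m}1=10\hw_q
\]
is an even word of length $n+1$. Moreover
$\kappa\prec\rhe(q)=c_q(1\hw_q)^\infty$. For $1\le r\le m$, the word
$10^{k_r+1}110^{k_{r+1}}11\ldots110^{k_m}1$ disagrees with $c_q$ within their
common length, and is the greater of the two (Section~3.1 and Lemma~9 there).
\end{enumerate}

\begin{thm}[Purely backward conditions for tent maps]
\label{thm:tent}
Let $f$ be a tent map as above.
\begin{enumerate}[(i)]
\item Condition~(a) of Theorem~\ref{thm:main} characterizes $X_f$ if and only
if $f$ is of irrational or rational endpoint type, or $\kappa=(c_q0)^\infty$
for some rational~$q$. In all other cases the unique step is
$(\sigma^{n+1}\kappa,+)$, where $m/n$ is the height.
\item $X_f$ has a finite backward description if and only if $f$ is of
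irrational or rational endpoint type, or its turning point is periodic.
\end{enumerate}
\end{thm}

\begin{proof}
For the first two types, (T1) shows that $X_f$ is defined by the inequalities
$\sigma\kappa\preceq\bd{\sigma^rS}\preceq\kappa$. These follow from~(a),
because the $\lambda(j,\pm)$ are pasts of admissible sequences. So both
statements hold in this case, and we assume from now on that $f$ is of
interior type.

By~\eqref{eq:covered}, $(t,\tau)$ is covered exactly when
\[
\tau=+,\qquad t\prec1\sigma^2\kappa,\qquad\text{and}\qquad t\ne0\kappa .
\]
Along the orbit of $(\sigma^2\kappa,-)$, the sequence $\sigma^l\kappa$ has
side $+$ exactly when $\kappa_0\ldots\kappa_{l-1}$ is even. For $2\le l\le n$
this happens only in the middle of a block $11$ of~$c_q$, and then
$\sigma^l\kappa=10^{k_r}11\ldots110^{k_m}1u$ for some $r\ge2$. Inserting a $0$
after the first symbols of $\sigma^l\kappa$ and $1\sigma^2\kappa$ preserves
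their order, and turns the latter into~$\kappa$. So
$\sigma^l\kappa\succ1\sigma^2\kappa$ by~(T2), and there is no exit at
these times.

At $l=n+1$ we reach $(u,+)$. Here $1\sigma^2\kappa=1\hw_qu$, and $1\hw_q$ is
even. If $u\succeq1\hw_qu$, then iteration gives $u\succeq(1\hw_q)^\infty$,
contradicting $\kappa\prec\rhe(q)$. So $(u,+)$ is covered unless $u=0\kappa$,
that is, unless $\kappa=(c_q0)^\infty$. In that case the orbit continues
through the uncovered pairs $(\kappa,+)$ and $(\sigma\kappa,-)$ back to its
start, and the exit time is infinite. Statement~(i) now follows from
Theorem~\ref{thm:steps}(i).

If $(0,-)$ terminates, then some $\sigma^l\kappa$ with $l\ge2$ is one of
$0\kappa$, $1\kappa$, $\kappa$, and $\sigma\kappa$. Since
$A(\sigma\kappa)=\{1\}$, each of these possibilities makes $\kappa$ periodic.
As $f$ is expanding, the turning point is then periodic. Conversely, if the
turning point is periodic, then $\kappa$ is the repetition of an even word.
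The orbit of $(\sigma^2\kappa,-)$ then reaches $(\kappa,+)$, so the pair
terminates. Statement~(ii) follows from Theorem~\ref{thm:steps}(ii).
\end{proof}

The step in~(i) is the threshold which appears in~\cite[Theorem~16]{BCH1}.
The exceptional sequences $(c_q0)^\infty$ are the NBT sequences
of~\cite{Hall}, which are also the interior parameters that give pseudo-Anosov
maps in~\cite{BCH2}. Statement~(ii) shows that, for interior type with a
non-periodic turning point, no finite system of backward inequalities can
replace the step. This is so even when the critical orbit is finite.

\subsection{Maps with more laps}

\begin{example}[Two steps]
Let $f$ be continuous, with three laps of signs $+,-,+$, the middle one
covering~$I$. Suppose that $\omega(+)=2212\ldots$ and $\omega(-)=0010\ldots$.
One such map is the odd map of $[-1,1]$ with slopes $\pm8/3$ and turning
points $\pm3/8$.

The order $\unlhd_+$ is~$\preceq$, and the active kneading sequences are
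$x=\kappa(2,+)=212\ldots$ and $y=\kappa(0,-)=010\ldots$. Both exit times
are~$1$, and~\eqref{eq:greedy} becomes
\[
E_+(t)=\begin{cases}2E_+(2t)&\text{if }t\preceq x,\\
1E_-(1t)&\text{otherwise,}\end{cases}\qquad
E_-(t)=\begin{cases}0E_-(0t)&\text{if }t\succeq y,\\
1E_+(1t)&\text{otherwise.}\end{cases}
\]
If $\sigma x\prec t\preceq x$, then $E_+(t)=2101\,E_+(1012t)$, and $1012t$
lies in the same range. So $E_+(t)=(2101)^\infty$ in this range. It follows
that $E_+(t)=2(2101)^\infty$ for $t\preceq\sigma x$. The calculation of $E_-$
is symmetric. By Theorem~\ref{thm:main}, $S$ is admissible if and only if, for
all~$r$,
\begin{align*}
&0(0121)^\infty\preceq\bd{\sigma^rS}\preceq2(2101)^\infty,\\
&\bd{\sigma^rS}\preceq(2101)^\infty\quad\text{whenever }
\fd{\sigma^rS}\succ\sigma x,\quad\text{and}\\
&\bd{\sigma^rS}\succeq(0121)^\infty\quad\text{whenever }
\fd{\sigma^rS}\prec\sigma y.
\end{align*}
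The four bounds are the same throughout this family of bimodal maps.
\end{example}

\begin{example}[Interval exchanges]
Let $T$ be an irreducible orientation-preserving exchange of intervals
$J_i=[x_i,x_{i+1})$ of $[0,1)$, for $i\in\cA$. Suppose that the orbits of
$x_1,\dots,x_{d-1}$ are infinite and disjoint. Then $T$ is
minimal~\cite{Keane}, and distinct points have distinct itineraries. Let $e$
be the symbol with $T(x_e)=0$.

We use a Denjoy construction, similar to the one in~\cite{Pires}. Replace each
of the distinct points $T^{-n}(x_i)$, for $n\ge0$ and $i\ne e$, by an interval
of length~$2^{-n}$. None of these points is of the form $T(x_j)$ with
$j\ne e$. Let $h\colon I\to[0,1]$ collapse the new intervals, and let $I_i$ be
the interior of $h^{-1}(J_i)$. For $i\ne e$, let $f$ map $h^{-1}(x_i)$
affinely and increasingly onto $h^{-1}([0,T(x_i)])$. Elsewhere, let $f$ be
increasing on each lap and affine on the new intervals, with
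$h\circ f=T\circ h$.

Every $f(I_i)$ reaches the left end of~$I$, so $f$ is non-nested and has no
active pairs on side~$-$. The sequence $\kappa(i,+)$ is the $T$-itinerary of
the right end of $T(J_i)$, taken from the left. Hence $i\lhd_+j$ exactly when
$T(J_j)$ lies to the left of $T(J_i)$. If $t$ is a $T$-itinerary taken from
the left, it follows that $\sigma t\succeq\kappa(j,+)$ whenever
$t_0\lhd_+j$. So all active pairs have infinite exit time, and condition~(a)
characterizes~$X_f$.

If $t$ is the itinerary of a point of $h^{-1}(T^{-n}(x_j))$, then the greatest
element of $A(t)$ is the symbol~$i$ with $T^{-n}(x_j)\in T(J_i)$. By
Lemma~\ref{lem:bounds} and~\eqref{eq:greedy}, $\lambda(j,+)$ is therefore the
sequence of addresses of $T^{-1}(x_j),T^{-2}(x_j),\ldots$. Thus every exchange
of this kind occurs in the backward conditions of some piecewise monotone map.
In particular, the hypothesis of finite depth cannot be omitted from
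Theorem~\ref{thm:lock}.
\end{example}

\end{document}
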